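\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\EE}{\mathrm{E}}
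\newcommand{\FF}{\mathrm{F}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\VV}{\mathrm{V}}
\newcommand{\YY}{\mathrm{Y}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\Bd}{\dot{\mathrm{B}}}
\newcommand{\Hd}{\dot{\mathrm{H}}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}

\title[Fundamental solutions: a short proof]{Fundamental solutions to Kolmogorov-Fokker-Planck equations with unbounded lower order terms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auscher recently proved existence and uniqueness of weak solutions and of a fundamental solution for kinetic equations with rough local or non-local diffusion and unbounded lower order terms. We give a short self-contained proof in the same generality. The sharp transfer of regularity is read off the energy inequality for a scalar ordinary differential equation. One Neumann series then handles both the rough diffusion and the lower order terms, and the fundamental solution is obtained by cutting sources in time.
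\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cT=\partial_t+v\cdot\nabla_x$ be the free transport on $\R\times\R^d\times\R^d$, and let $\cA$ be a diffusion of order $2\beta$ in the velocity variable with measurable coefficients. For $\beta=1$, think of
\[
\cA f=-\div_v(A\nabla_vf)-\div_v(\mathbf a f)+\mathbf b\cdot\nabla_vf+\mathbf cf
\]
with $A$ bounded and elliptic. For $0<\beta<1$, think of an integral operator with kernel comparable to $|v-v'|^{-d-2\beta}$, plus a potential. If the lower order coefficients are unbounded, is there still a family of operators $\Gamma(t,s)$ on $\LL^2_{x,v}$ such that
\[
f(t)=\int_0^t\Gamma(t,s)S(s)\dd s
\]
is the only weak solution to $(\cT+\cA)f=S$ with $f(0)=0$?

\medskip

For local diffusions, the kernels of such operators have been studied under additional assumptions by means of regularity theory, see \cite{PP,AR}. Constructing the operators themselves needs no such theory. This point of view comes from Lions \cite{Lions}. It was developed in \cite{AE,AB} for parabolic equations, and by Auscher, Imbert and Niebel \cite{AIN,AIN2} for kinetic equations with bounded coefficients.

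Auscher \cite{A} answered the question for a class of operators that includes scaling-critical drifts and potentials. His main result has three parts. They are linked by a property called $\mathbf{(WPC)}$, which says that $\cT+\cA+\ka^2$ has a causal inverse with optimal kinetic regularity.
\begin{enumerate}
\item Under $\mathbf{(WPC)}$, the Cauchy problems are well posed and $\cT+\cA$ has a unique fundamental solution \cite[Theorems 7.6, 7.7 and 8.1]{A}.
\item $\mathbf{(WPC)}$ survives small critical perturbations \cite[Theorem 9.1]{A}.
\item Coercive operators satisfy $\mathbf{(WPC)}$, uniformly in $\ka$ \cite[Theorem 10.3]{A}.
\end{enumerate}

The proof in \cite{A} starts from the kinetic embedding theorem of \cite{AIN,AN}, which rests on weighted Schur estimates for the Kolmogorov kernel. Solutions are produced by the Lions representation theorem. A duality scheme enlarges the class of sources, weak compactness gives access to $\ka=0$, and initial data are treated as measure-valued sources. The fundamental solution is then identified as in \cite{AIN2}, with the help of the adjoint problem.

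We know of no other proof. Transfer of regularity in the sense of Bouchut \cite{Bo} has lately received new proofs, by Niebel \cite{N} along trajectories when $\beta=1$, and by Nystr\"om \cite{KN} and Auscher \cite{A2} through uncertainty inequalities. The last two assume that a power of $|\cT|$ applied to $f$ is square integrable. None of the three states the embedding needed here, where $\beta$ is arbitrary and $\cT f$ lies in a sum of two Sobolev spaces of negative order and of $\LL^1_t\LL^2_{x,v}$.

\medskip

In this note we prove (i), (ii) and (iii) from scratch, the embedding included, for all $d\ge1$ and $\beta>0$. They are Theorems~\ref{thm:CP} and \ref{thm:fs}, Theorem~\ref{thm:stab} and Theorem~\ref{thm:wp}, respectively. The tools of \cite{A} listed above are replaced by three observations.

First, in Fourier variables and along characteristics, the Kolmogorov equation is a scalar equation $u'+wu=g$. The dissipation $w$ dominates the weight $m=|\varphi|^{2\beta/(2\beta+1)}$ that one wants to gain, except during a time at most $2/m$. During that time the bound for $\sup|u|$ is enough. So the energy inequality contains the sharp transfer of regularity, provided it is used \emph{before} integrating in frequency.

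Second, a coercive operator is a perturbation, of relative size less than one, of a large multiple of $(-\Delta_v)^\beta+\ka^2$. Hence (ii) and (iii) are two instances of the same Neumann series, which gives existence, uniqueness, regularity and causality together.

Third, let $\cK$ be the causal inverse and let $e=\cK R$. Switching off the source $R$ at time $s$ produces the solution of the homogeneous equation that starts from $e(s)$. This solves the Cauchy problem, and Duhamel's formula follows by differentiating in $s$.

\medskip

Several ingredients are borrowed. The change of variables is classical, see \cite{Al,NZ,AIN}, and \cite{A2} also reduces transfer of regularity to an inequality on the real line. Separating a small set where a symbol degenerates is the usual device in averaging lemmas \cite{GLPS,Bo}. The idea of deducing the embedding from the constant coefficient equation is taken from \cite{AIN}. The second observation is the contraction argument of Lions and Stampacchia \cite{LS}, see also Meyers \cite{Me}, and a Neumann series is already used for (ii) in \cite{A}.

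The argument gives slightly more than the original one. The constant in (iii) depends on ellipticity only, (ii) holds at $\ka=0$ for every $\beta$, reflexivity is not needed, and $\Gamma(t,s)$ is jointly strongly continuous for $s\le t$. We bypass, and do not reprove, the auxiliary results of \cite{A} on duality and on general measure sources.

\section{Functional spaces}

Fix $d\ge1$, $\beta>0$ and a spectral parameter $\ka\ge0$. Put
\[
\gamma=\tfrac{\beta}{2\beta+1},\qquad \Omega=\R\times\R^{2d},\qquad \HH=\LL^2_{x,v},\qquad \LL^2=\LL^2_{t,x,v}.
\]
If $I$ is a time interval, ``on $I$'' means on $I\times\R^{2d}$, and $\chi_I$ is the indicator function of $I$. We write $\hat f(t,\varphi,\xi)$ for the unitary Fourier transform in $(x,v)$, and $D_x$, $D_v$ for the multipliers $|\varphi|$, $|\xi|$.

For $\ka>0$, the energy space is $\FF=\LL^2_{t,x}\HH^\beta_v$. For $\ka=0$, we let $\FF$ be the set of distributions $f$ with the following two properties, which also hold when $\ka>0$.
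\begin{itemize}
\item[(F1)] Testing $f$ in the variable $v$ alone defines a continuous map $\cS_v\to\LL^2_{\mathrm{loc}}(\R;\LL^2_x)$.
\item[(F2)] On $\{\xi\ne0\}$, $\hat f$ is a function, and $|\xi|^\beta\hat f\in\LL^2$.
\end{itemize}
This set contains the realizations of $\LL^2_{t,x}\Hd^\beta_v$ used in \cite{A,AIN}, also when $\beta\ge d/2$. It is stable under multiplication by bounded functions of $t$. With $\hat f$ standing for the function in (F2), we define $\|f\|_\FF$ and $\cM=(-\Delta_v)^\beta+\ka^2$ by
\[
\|f\|_\FF=\|(|\xi|^{2\beta}+\ka^2)^{1/2}\hat f\|_2,\qquad \widehat{\cM f}=(|\xi|^{2\beta}+\ka^2)\hat f.
\]

Let $\FF'$ and $\GG'$ be the Hilbert spaces of those $S$ for which $\hat S=(|\xi|^{2\beta}+\ka^2)^{1/2}g$, respectively $\hat S=|\varphi|^\gamma g$, with $g\in\LL^2$. In both cases the norm is $\|g\|_2$. The solution space and the source space are
\[
\YY=\{f\in\FF\cap\mathrm C_0(\R;\HH)\,:\,D_x^\gamma f\in\LL^2\},\qquad
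\ZZ=\FF'+\GG'+\LL^1(\R;\HH),
\]
with norms
\begin{align*}
\|f\|_\YY&=\max\big(\|f\|_\FF,\ \|D_x^\gamma f\|_2,\ \sup\nolimits_t\|f(t)\|_\HH\big),\\
\|S\|_\ZZ&=\inf\big\{\|S_1\|_{\FF'}+\|S_2\|_{\GG'}+\|S_3\|_{\LL^1(\R;\HH)}\,:\,S=S_1+S_2+S_3\big\}.
\end{align*}
These are the Banach spaces $\YY^\beta_\ka$ and $\ZZ^\beta_\ka$ of \cite{A}, with norms equivalent uniformly in $\ka$. We write $\YY_0$ and $\ZZ_0$ for their versions at $\ka=0$, which are the homogeneous spaces of \cite{AIN}.

Put $\pair Sf=\int\hat S\,\overline{\hat f}$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:pairing}
\int|\hat S||\hat f|\le\|S\|_\ZZ\|f\|_\YY,\qquad \int|\hat S||\hat f|\le\|S\|_{\FF'}\|f\|_\FF .
\end{equation}
For $f\in\FF$ and $S\in\FF'$, the definitions give
\begin{equation}\label{eq:M}
\|\ka^2f\|_{\FF'}\le\|\cM f\|_{\FF'}=\|f\|_\FF,\qquad (S,\cM f)_{\FF'}=\pair Sf .
\end{equation}
Finally, if $S\in\ZZ$, then $\hat S$ is a locally integrable function. We have $\|\eta S\|_\ZZ\le\|\eta\|_\infty\|S\|_\ZZ$ for bounded $\eta=\eta(t)$, and $s\mapsto\chi_{(-\infty,s)}S$ is continuous from $\R$ to $\ZZ$ by dominated convergence.

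\section{Kinetic embedding and transfer of regularity}

Set
\[
f^\sharp(t,\varphi,\xi)=\hat f(t,\varphi,\xi-t\varphi),\qquad w=|\xi-t\varphi|^{2\beta}+\ka^2,\qquad m=|\varphi|^{2\gamma}.
\]
The map $f\mapsto f^\sharp$ is unitary at each time. It turns $\cT$ into $\partial_t$, and it turns $\cM$ and $D_x^{2\gamma}$ into multiplication by $w$ and $m$. The next lemma is the only source of regularity in $x$.

\begin{lem}[One characteristic]\label{lem:key}
Fix $(\varphi,\xi)$ with $\varphi\neq0$. Every measurable function $u$ on $\R$ satisfies
\[
m\int_\R|u|^2\dd t\le\int_\R w|u|^2\dd t+2\sup_\R|u|^2 .
\]
\end{lem}

\begin{proof}
If $w(t)<m$, then $|\xi-t\varphi|<|\varphi|^{1/(2\beta+1)}$. Two such times differ by at most $2|\varphi|^{1/(2\beta+1)-1}=2/m$. Bound $|u|$ by its supremum at these times, and $m$ by $w$ at all others.
\end{proof}

A linear operator is called \emph{causal} if, for every $T\in\R$, it preserves the property of vanishing on $(-\infty,T)$.

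\begin{prop}[The Kolmogorov equation]\label{prop:model}
Let $\mu>0$. For each $S\in\ZZ$ there is exactly one $f\in\FF$ with $(\cT+\mu\cM)f=S$ in $\cD'(\Omega)$. The map $\cK_\mu\colon S\mapsto f$ is causal, takes values in $\YY$, and satisfies
\begin{equation}\label{eq:model}
\|\cK_\mu S\|_\YY\le(4+\mu^{-1})\|S\|_\ZZ,\qquad \|\cK_\mu S\|_\FF\le\mu^{-1}\|S\|_{\FF'}\quad\text{if }S\in\FF'.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: existence.} Suppose first that $\hat S$ is continuous with compact support in $\{\varphi\ne0,\ \xi\ne0\}$. Such sources are dense in $\FF'$, $\GG'$ and $\LL^1(\R;\HH)$, hence in $\ZZ$. For each $(\varphi,\xi)$, let
\[
u(t)=\int_{-\infty}^t\exp\Big(-\mu\int_s^tw\Big)S^\sharp(s)\dd s,\qquad\text{so that}\qquad \partial_tu+\mu wu=S^\sharp .
\]
The function $u$ is continuous. It vanishes for very negative $t$, and for $(\varphi,\xi)$ outside a compact subset of $\{\varphi\neq0\}$. On that compact set $w\to\infty$ uniformly as $t\to\infty$, so $u$ decays exponentially. Hence $u=f^\sharp$ for some $f\in\YY$, and $(\cT+\mu\cM)f=S$.

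Keep $(\varphi,\xi)$ fixed and put $J=\int_\R|S^\sharp||u|\dd t$. Integrating $\frac12\partial_t|u|^2+\mu w|u|^2=\Re(S^\sharp\bar u)$ in time gives the first two of the inequalities
\[
\sup_\R|u|^2\le2J,\qquad \int_\R w|u|^2\dd t\le\mu^{-1}J,\qquad m\int_\R|u|^2\dd t\le(4+\mu^{-1})J,
\]
and the third follows by Lemma~\ref{lem:key}. Now integrate in $(\varphi,\xi)$ and use \eqref{eq:pairing}:
\[
\|f\|_\YY^2\le(4+\mu^{-1})\|S\|_\ZZ\|f\|_\YY,\qquad \|f\|_\FF^2\le\mu^{-1}\|S\|_{\FF'}\|f\|_\FF .
\]
This is \eqref{eq:model}. We extend $\cK_\mu$ to $\ZZ$ by density. The equation and both bounds pass to the limit. So does causality, because a source vanishing on $(-\infty,T)$ is a limit of sources as above supported in $(T,\infty)$.

\emph{Step 2: uniqueness.} Let $f\in\FF$ satisfy $(\cT+\mu\cM)f=0$ and put $u=f^\sharp$. We check that $u$ is a function on $\{\varphi\ne0\}$, which is obvious if $\ka>0$. The derivative $\partial_tu=-\mu(\cM f)^\sharp$ is locally integrable, so $c=u-\int_0^t\partial_su\dd s$ is a distribution independent of $t$. Near any $(\varphi,\xi)$ with $\varphi\ne0$, we have $\xi-t\varphi\ne0$ for large $t$. There $u$ is a function by (F2), hence so is $c$.

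Thus for almost every $(\varphi,\xi)$, the function $u$ is locally absolutely continuous in $t$, with $\partial_tu=-\mu wu$. In particular $|u|$ is non-increasing, and
\[
|u(t)|^2\int_{-\infty}^tw\dd s\le\int_\R w|u|^2\dd s<\infty .
\]
The integral on the left is infinite, so $u(t)=0$. Therefore $\hat f$ is supported in $\{\varphi=0\}$, and (F1) forces $f=0$.
\end{proof}

\begin{thm}[Kinetic embedding]\label{thm:emb}
If $f\in\FF$ and $\cT f\in\ZZ$, then $f\in\YY$ and
\[
\|f\|_\YY\le5\,(\|f\|_\FF+\|\cT f\|_\ZZ).
\]
Moreover, given $s\in\R$ and $\psi\in\HH$, there is $e\in\YY$ with $\cT e\in\ZZ$ and $e(s)=\psi$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:model}, $f=\cK_1(\cT f+\cM f)$, which gives the first claim. For the second, define a bounded continuous function $e\colon\R\to\HH$ with $e(s)=\psi$ by
\[
e^\sharp(t,\varphi,\xi)=\exp\Big(-\Big|\int_s^tw\Big|\Big)\hat\psi(\varphi,\xi-s\varphi).
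\]
Then $\int_\R w|e^\sharp|^2\dd t\le|e^\sharp(s)|^2$ and $|\partial_te^\sharp|=w|e^\sharp|$. So $e\in\FF$ and $\cT e\in\FF'$, and the first claim applies.
\end{proof}

\begin{rem}
The energy equality $\|f(t)\|_\HH^2-\|f(s)\|_\HH^2=2\Re\pair{\chi_{(s,t)}\cT f}{f}$ holds for the functions of Step 1, hence by density for all $f$ in the theorem. We shall not need it.
\end{rem}

\section{Class of operators}

We isolate the properties of $\cA$ that the proofs use.

\begin{defn}[Admissible pairs]\label{def:adm}
A pair $(\BB,\cA)$ is \emph{admissible} if
\begin{enumerate}
\item $\BB$ is a vector space with $\YY\subset\BB\subset\FF$;
\item $\cA\colon\BB\to\ZZ$ is linear, and bounded from $\YY$ to $\ZZ$;
\item $\cA$ is local in time: $\cA f$ vanishes on every open interval on which $f\in\BB$ vanishes, and $\cA(\eta f)=\eta\cA f$ if $f\in\YY$ and $\eta=\eta(t)$ is bounded and Lipschitz.
\end{enumerate}
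We then put $\cL=\cT+\cA+\ka^2$. A \emph{weak solution} to $\cL f=S$ is an $f\in\BB$ that satisfies this equation in $\cD'(\Omega)$.
\end{defn}

If $S\in\ZZ$, then $\cT f=S-\cA f-\ka^2f\in\ZZ$. So \emph{every weak solution with source in $\ZZ$ belongs to $\YY$}, by Theorem~\ref{thm:emb}.

\medskip
\noindent\textbf{Assumption (WPC).} The pair $(\BB,\cA)$ is admissible, the equation $\cL f=S$ has a unique weak solution $f=\cK S$ for every $S\in\ZZ$, and $\cK\colon\ZZ\to\YY$ is bounded and causal. Its norm is denoted by $\|\cK\|$.

\medskip

Let us check that this covers the setting of \cite[Section 4]{A}. We recall the part of that setting which matters here.

\medskip
\noindent\textbf{(B)} The space $\Bd$ comes with continuous inclusions $\YY_0\subset\Bd\subset\LL^2_{t,x}\Hd^\beta_v$ and $\Bd'\subset\ZZ_0$, and multiplication by each $\chi_I$ is a contraction on it.

\smallskip
\noindent\textbf{(A)} The operator $\cA$ is associated with a form on $\Bd\cap\LL^2$,
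\[
a(f,g)=\iint a_{t,x}\big(f(t,x,\cdot),g(t,x,\cdot)\big)\dd t\dd x,
\]
where the $a_{t,x}$ are sesquilinear forms in the variable $v$ and
\[
\iint|a_{t,x}(f,g)|\dd t\dd x\le\Lambda^a(\|f\|_{\Bd}+c^a\|f\|_2)(\|g\|_{\Bd}+c^a\|g\|_2).
\]
When $c^a=0$, the operator is extended to $\Bd$ by continuity.

\medskip

For $\ka\ge c^a$, weak solutions are sought in \cite{A} in the space $\BB_\ka$ with norm $\|f\|_{\Bd}+\ka\|f\|_2$. It is $\Bd\cap\LL^2$ if $\ka>0$, and $\Bd$ if $\ka=0$.

\begin{lem}\label{lem:adm}
Assume $\mathbf{(B)}$, $\mathbf{(A)}$ and $\ka\ge c^a$. Then $(\BB_\ka,\cA)$ is admissible, and $\|\cA\|_{\YY\to\ZZ}\le C\Lambda^a$ with $C$ depending only on the inclusion constants in $\mathbf{(B)}$.
\end{lem}

\begin{proof}
Property (i) and the bound $\|f\|_{\BB_\ka}\lesssim\|f\|_\YY$ follow from $\mathbf{(B)}$. For $f\in\BB_\ka$, the Hahn-Banach theorem gives $\cA f=S_1+\ka S_2$, where $\|S_1\|_{\Bd'}$ and $\|S_2\|_2$ are at most $\Lambda^a\|f\|_{\BB_\ka}$. Since $\|\ka S_2\|_{\FF'}\le\|S_2\|_2$, this proves (ii) and the bound.

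For $f\in\Bd\cap\LL^2$, $h\in\cD(\Omega)$ and bounded $\eta=\eta(t)$, we have
\[
\pair{\eta\cA f}h=\iint\eta(t)\,a_{t,x}(f,h)\dd t\dd x .
\]
This is clear for smooth $\eta$, and follows in general by dominated convergence. So $\cA(\eta f)=\eta\cA f$ whenever $f$ and $\eta f$ lie in $\Bd\cap\LL^2$. When $\ka=0$, this identity extends by continuity to $f\in\Bd$ if $\eta=\chi_I$, and to $f\in\YY$ if $\eta$ is bounded and Lipschitz. This proves (iii).
\end{proof}

For the pair $(\BB_\ka,\cA)$, our assumption $\mathbf{(WPC)}$ is exactly that of \cite{A}.

\section{The Cauchy problem}

Let $I=(s,T)$ with $-\infty<s<T\le\infty$. Let $\psi\in\HH$, and let $S\in\ZZ$ vanish outside $I$. A \emph{weak solution to the Cauchy problem} for $\cL$ on $I$ with data $(S,\psi)$ is the restriction to $I$ of some $f\in\BB$ such that
\begin{equation}\label{eq:CP}
\cT(\chi_If)+\chi_I(\cA+\ka^2)f=S+\delta_s\otimes\psi\qquad\text{on }(-\infty,T).
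\end{equation}
By locality, this condition depends on the restriction only. It is \cite[Definition 7.5]{A}, written as an equation between distributions. For the operator $\cT+\cA$, one drops $\ka^2$ in \eqref{eq:CP}. We denote by $\YY(I)$ the restrictions of elements of $\YY$, with the norm computed on $I$.

\begin{thm}[Cauchy problem on a half-space and on a strip]\label{thm:CP}
Assume $\mathbf{(WPC)}$.
\begin{enumerate}
\item If $T=\infty$, the Cauchy problem for $\cL$ has a unique weak solution $f$. It belongs to $\YY(I)$, satisfies $f(s)=\psi$, and
\[
\|f\|_{\YY(I)}\le\|\cK\|\,(\|S\|_\ZZ+\|\psi\|_\HH).
\]
\item If $T<\infty$, the Cauchy problem for $\cT+\cA$ has a unique weak solution that is square integrable on $I$. It has the same properties, with the bound multiplied by $\mathrm e^{\ka^2(T-s)}$.
\end{enumerate}
\end{thm}

On a strip, $\LL^2\subset\LL^1_t\HH$, so (ii) covers the inhomogeneous source space used in \cite{A}.

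\begin{proof}
\emph{Step 1: existence.} Let $T=\infty$. Take any $e\in\YY$ with $\cT e\in\ZZ$ and $e(s)=\psi$, as provided by Theorem~\ref{thm:emb}. Then $R=\cL e\in\ZZ$ and $e=\cK R$. Put
\begin{equation}\label{eq:cut}
f=\cK\big(\chi_{(-\infty,s)}R+S\big)\in\YY .
\end{equation}
By causality $f=e$ before time $s$, so $f(s)=\psi$. Let $\eta_\eps$ be equal to $0$ before $s$, equal to $1$ after $s+\eps$, and affine in between. The product rule and locality give
\begin{equation}\label{eq:ramp}
\cL(\eta_\eps f)=\cT(\eta_\eps f)+\eta_\eps(\cA+\ka^2)f=\eta_\eps S+\eps^{-1}\chi_{(s,s+\eps)}f .
\end{equation}
As $\eps\to0$, the second equality becomes \eqref{eq:CP}. Applying $\cK$ to \eqref{eq:ramp}, we also get
\[
\|\eta_\eps f\|_\YY\le\|\cK\|\Big(\|S\|_\ZZ+\frac1\eps\int_s^{s+\eps}\|f(t)\|_\HH\dd t\Big),
\]
and the bound in (i) follows as $\eps\to0$. For (ii), apply (i) with the source $\mathrm e^{-\ka^2(t-s)}S$ and multiply the solution by $\mathrm e^{\ka^2(t-s)}$ on $I$.

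\emph{Step 2: uniqueness.} Let $f$ be a solution with zero data. In case (i), $g=\chi_If$ belongs to $\FF$, and $\cT g\in\ZZ$ by \eqref{eq:CP}. So $g\in\YY\subset\BB$. By locality $\cA g=\chi_I\cA f$, hence $\cL g=0$ and $g=0$.

In case (ii), let $T'\in I$ and take $\eta\in\cD((-\infty,T))$ equal to $1$ on $[s,T']$. Then $g=\eta\chi_If\in\FF$, and $\cT g=\chi_I(\eta'f-\eta\cA f)$ lies in $\ZZ$ because $\chi_If\in\LL^2$. Again $g\in\YY$. By locality, $\cL(\mathrm e^{-\ka^2t}g)=\mathrm e^{-\ka^2t}(\cT+\cA)g$ vanishes on $(-\infty,T')$. Here the exponential is harmless, since $g$ has compact support in time. Causality gives $f=0$ on $(s,T')$.
\end{proof}

\section{The fundamental solution}

We use the notion of \cite{AIN2} and \cite[Definition 8.2]{A}. Let $0<T<\infty$.

\begin{defn}[Fundamental solution]\label{def:fs}
A \emph{fundamental solution} to $\cT+\cA$ on $[0,T]$ is a uniformly bounded family $(\Gamma(t,s))_{s,t\in[0,T]}$ of operators on $\HH$, equal to $0$ for almost all $s>t$, with the following two properties for all $\psi,\tilde\psi\in\cD(\R^{2d})$.
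\begin{enumerate}
\item The function $(s,t)\mapsto\pair{\Gamma(t,s)\psi}{\tilde\psi}$ is Borel measurable.
\item If $\phi\in\cD((0,T))$ and $f$ is the solution in Theorem~\ref{thm:CP}(ii) on $(0,T)$ with data $(\phi\otimes\psi,0)$, then for almost every $t$,
\[
\pair{f(t)}{\tilde\psi}=\int_0^t\phi(s)\pair{\Gamma(t,s)\psi}{\tilde\psi}\dd s .
\]
\end{enumerate}
\end{defn}

\begin{thm}[Existence, uniqueness and representation]\label{thm:fs}
Assume $\mathbf{(WPC)}$. Then $\cT+\cA$ has a fundamental solution on $[0,T]$, unique up to a null set of $(s,t)$. It can be chosen jointly strongly continuous on $\{s\le t\}$, with $\Gamma(s,s)=1$ and $\Gamma(t,r)\Gamma(r,s)=\Gamma(t,s)$ for $s\le r\le t$. If $S\in\LL^1((0,T);\HH)$ and $\psi\in\HH$, the solution with data $(S,\psi)$ is
\begin{equation}\label{eq:rep}
f(t)=\Gamma(t,0)\psi+\int_0^t\Gamma(t,s)S(s)\dd s,\qquad 0\le t\le T.
\end{equation}
\end{thm}

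\begin{proof}
For $t\ge s$, let $\Gamma_\ka(t,s)\psi$ be the value at time $t$ of the solution in Theorem~\ref{thm:CP}(i) on $(s,\infty)$ with data $(0,\psi)$. For $t<s$, let $\Gamma_\ka(t,s)=0$. These operators have norm at most $\|\cK\|$. We set $\Gamma(t,s)=\mathrm e^{\ka^2(t-s)}\Gamma_\ka(t,s)$.

\emph{Step 1: continuity.} Let $R\in\ZZ$ and $e=\cK R$. By \eqref{eq:cut},
\begin{equation}\label{eq:Gamma}
\Gamma_\ka(t,s)e(s)=\cK(\chi_{(-\infty,s)}R)(t)\qquad\text{for all }s\le t .
\end{equation}
The right hand side is jointly continuous in $(s,t)$. Given $s_0$ and $\psi$, we may choose $e$ with $e(s_0)=\psi$. Then $\|\Gamma_\ka(t,s)(\psi-e(s))\|_\HH\le\|\cK\|\|\psi-e(s)\|_\HH$, which tends to $0$ as $s\to s_0$. This proves joint strong continuity, hence measurability. The composition law is \eqref{eq:Gamma} at time $r$ for the source $\chi_{(-\infty,s)}R$.

\emph{Step 2: Duhamel's formula.} Fix $t$ and $\psi$. For $s\le t$, put $\Phi(s)=\cK(\chi_{(s,t)}\otimes\psi)(t)$. This is a Lipschitz function with $\Phi(t)=0$. If $s+\eps<t$ and $f=\Gamma_\ka(\cdot,s)\psi$, then \eqref{eq:ramp} gives
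\[
\Gamma_\ka(t,s)\psi-\frac{\Phi(s)-\Phi(s+\eps)}{\eps}=\cK\big(\eps^{-1}\chi_{(s,s+\eps)}(f-\psi)\big)(t).
\]
The source on the right tends to $0$ in $\LL^1(\R;\HH)$ as $\eps\to0$. So $\Phi$ has right derivative $-\Gamma_\ka(t,s)\psi$ at every $s<t$, and $\Phi(s)=\int_s^t\Gamma_\ka(t,r)\psi\dd r$. By causality, the part of a source after time $t$ does not affect the solution at time $t$. We have thus proved
\begin{equation}\label{eq:duhamel}
(\cK S)(t)=\int_{-\infty}^t\Gamma_\ka(t,s)S(s)\dd s
\end{equation}
for $\HH$-valued step functions $S$. By density it holds for all $S\in\LL^1(\R;\HH)$.

The solution on $(0,T)$ with data $(S,\psi)$ is $f(t)=\mathrm e^{\ka^2t}\big(\Gamma_\ka(t,0)\psi+\cK(\mathrm e^{-\ka^2\cdot}S)(t)\big)$. So \eqref{eq:duhamel} gives \eqref{eq:rep}, and $\Gamma$ is a fundamental solution.

\emph{Step 3: uniqueness.} We argue as in \cite[Section 3]{AIN2}. Let $\Gamma'$ be another fundamental solution. The bounded measurable function $\pair{(\Gamma-\Gamma')(t,s)\psi}{\tilde\psi}$ has integral zero against all products $\phi(s)\tilde\phi(t)$ of test functions, so it vanishes almost everywhere. It remains to let $\psi,\tilde\psi$ run through a countable set of test functions that is dense in $\HH$.
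\end{proof}

\begin{rem}[General sources]
Fix $t$ and $\tilde\psi\in\HH$, and put $g(s)=\Gamma_\ka(t,s)^*\tilde\psi$. Formula \eqref{eq:duhamel} says that $\pair{(\cK S)(t)}{\tilde\psi}=\pair Sg$ for $S\in\LL^1(\R;\HH)$. The left hand side is continuous for the norm of $\ZZ$. Hence $D_v^\beta g$, $D_x^\gamma g$ and $\ka g$ are in $\LL^2$, and the identity extends to all $S\in\ZZ$. This is the weak meaning of \eqref{eq:rep} for such sources. For $S=\cL h$ with $h\in\cD(\Omega)$, it reads $\pair{h(t)}{\tilde\psi}=\pair{\cL h}g$, which is the weak form of the adjoint problem with final value $\tilde\psi$.
\end{rem}

\section{Stability under perturbation}

\begin{lem}[Neumann series]\label{lem:neumann}
Let $(\BB,\cA)$ satisfy $\mathbf{(WPC)}$, with inverse $\cK$. Let $(\widetilde\BB,\widetilde\cA)$ be admissible, and put $\cQ=\widetilde\cA-\cA\colon\YY\to\ZZ$. If
\[
\sigma=\sum_{n\ge0}\|(\cQ\cK)^n\|_{\ZZ\to\ZZ}<\infty,
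\]
then $(\widetilde\BB,\widetilde\cA)$ satisfies $\mathbf{(WPC)}$, and its inverse has norm at most $\sigma\|\cK\|$.
\end{lem}

\begin{proof}
Let $S\in\ZZ$. A weak solution $f\in\widetilde\BB$ to $(\cT+\widetilde\cA+\ka^2)f=S$ lies in $\YY\subset\BB$. So $f=\cK R$ with $R=\cL f=S-\cQ f\in\ZZ$, and $(1+\cQ\cK)R=S$. Conversely, any $R\in\ZZ$ satisfying this last equation gives a weak solution $\cK R\in\YY\subset\widetilde\BB$. Since $\sigma<\infty$, the operator $1+\cQ\cK$ is invertible on $\ZZ$. Hence there is exactly one weak solution, namely
\[
f=\sum_{n\ge0}\cK(-\cQ\cK)^nS .
\]
Each term depends causally on $S$, because $\cK$ is causal and $\cQ$ is local in time.
\end{proof}

\begin{thm}[Stability]\label{thm:stab}
Let $\ka\ge0$ and let $(\BB,\cA)$ satisfy $\mathbf{(WPC)}$. Let $(\mathrm P,\cP)$ be admissible with $\|\cP\|_{\YY\to\ZZ}\|\cK\|\le\frac12$. Then $(\BB\cap\mathrm P,\cA+\cP)$ satisfies $\mathbf{(WPC)}$, and its inverse has norm at most $2\|\cK\|$. In particular, $\cT+\cA+\cP$ has a unique fundamental solution.
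\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:neumann} with $\cQ=\cP$ and $\sigma\le2$, then Theorem~\ref{thm:fs}.
\end{proof}

\begin{rem}
The perturbations in \cite[Theorem 9.1]{A} satisfy $\mathbf{(B)}$ and $\mathbf{(A)}$ with constants $c^p=0$ and $\Lambda^p$. By Lemma~\ref{lem:adm}, $\|\cP\|_{\YY\to\ZZ}\le C\Lambda^p$ for all $\ka\ge0$. So the theorem applies when $\Lambda^p$ is small, and the threshold is uniform in $\ka$ if $\|\cK\|$ is. Causality of $\cK$ was used only in the last sentence of the proof of Lemma~\ref{lem:neumann}. It may therefore be dropped from both the hypothesis and the conclusion.
\end{rem}

\section{Well-posedness under coercivity}

\noindent\textbf{Hypothesis (H).} Conditions $\mathbf{(B)}$ and $\mathbf{(A)}$ hold, and there are $\lambda_a>0$ and $c_a\ge0$ such that for all $f,g\in\Bd\cap\LL^2$,
\begin{align*}
|a(f,g)|&\le\Lambda^a(\|D_v^\beta f\|_2+c^a\|f\|_2)(\|D_v^\beta g\|_2+c^a\|g\|_2),\\
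\Re a(f,f)&\ge\lambda_a\|D_v^\beta f\|_2^2-c_a^2\|f\|_2^2 .
\end{align*}

Hypotheses $\mathbf{(H1)}$ and $\mathbf{(H2)}$ of \cite{A} both require these inequalities for almost every form $a_{t,x}$, with norms in $v$. Each of them implies $\mathbf{(H)}$ by integration in $(t,x)$.

\begin{thm}[Well-posedness and optimal regularity]\label{thm:wp}
Assume $\mathbf{(H)}$. For every $\ka\ge\max(2c_a,c^a)$, the pair $(\BB_\ka,\cA)$ satisfies $\mathbf{(WPC)}$, and $\|\cK\|$ is bounded in terms of $\lambda_a$ and $\Lambda^a$ only. In particular, $\cT+\cA$ has a unique fundamental solution. The same is true of $-\cT+\cA^*$, with the direction of time reversed.
\end{thm}

\begin{proof}
Put $\cA_\ka=\cA+\ka^2$, $\Lambda=2\Lambda^a+1$ and $\lambda=\min(\lambda_a,3/4)$. Test functions are dense in $\LL^2_{t,x}\HH^\beta_v$, so $\mathbf{(H)}$ gives
\[
\|\cA_\ka f\|_{\FF'}\le\Lambda\|f\|_\FF,\qquad \Re\pair{\cA_\ka f}f\ge\lambda\|f\|_\FF^2
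\]
for $f\in\YY\cap\LL^2$. Cutting off in time shows that this space is dense in $\YY$, so both inequalities hold on $\YY$.

Let $\mu=\Lambda^2/\lambda$ and $\theta=(1-\lambda^2/\Lambda^2)^{1/2}<1$. By Proposition~\ref{prop:model}, the pair $(\FF,\mu\cM-\ka^2)$ satisfies $\mathbf{(WPC)}$, with inverse $\cK_\mu$. The difference between $\cA$ and this operator is $\cQ=\cA_\ka-\mu\cM$. Expanding the square and using \eqref{eq:M}, we find for $f\in\YY$
\[
\|\cQ f\|_{\FF'}^2\le(\Lambda^2-2\mu\lambda+\mu^2)\|f\|_\FF^2=\theta^2\mu^2\|f\|_\FF^2 .
\]
By \eqref{eq:model}, the operator $\cQ\cK_\mu$ maps $\ZZ$ to $\FF'$ with norm at most $(4\mu+1)\theta$, and $\FF'$ to $\FF'$ with norm at most $\theta$. Hence $\|(\cQ\cK_\mu)^n\|_{\ZZ\to\ZZ}\le(4\mu+1)\theta^n$ for all $n\ge0$. Lemma~\ref{lem:neumann} gives $\mathbf{(WPC)}$, with
\[
\|\cK\|\le\frac{(4\mu+1)^2}{\mu(1-\theta)} .
\]
Finally, $\mathbf{(H)}$ also holds for the adjoint form. The reflection $(t,x,v)\mapsto(-t,-x,v)$ changes $\cT$ into $-\cT$ and preserves $\FF$, $\YY$ and $\ZZ$. This gives the backward statement.
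\end{proof}

\section{Examples}

The proof of the main result is complete, and all examples in \cite[Section 11]{A} fall under it. We show how the principal ones can be checked directly from Definition~\ref{def:adm}.

Let $\tilde r,\tilde p,\tilde q\in(1,\infty]$ satisfy the critical relation
\begin{equation}\label{eq:crit}
\frac{2\beta}{\tilde r}+\frac{(2\beta+1)d}{\tilde p}+\frac d{\tilde q}=2\beta .
\end{equation}
Put $r=2\tilde r'$, $p=2\tilde p'$ and $q=2\tilde q'$, which lie in $[2,\infty)$. Define the mixed Lorentz spaces
\[
\VV=\LL^{\tilde r}_t\LL^{\tilde p,\infty}_x\LL^{\tilde q,\infty}_v,\qquad
\EE=\LL^r_t\LL^{p,2}_x\LL^{q,2}_v,\qquad
\EE'=\LL^{r'}_t\LL^{p',2}_x\LL^{q',2}_v ,
\]
where $\LL^{\infty,\infty}=\LL^\infty$. Everything below remains true if the order of $x$ and $v$ is exchanged in all three.

We use two results of O'Neil \cite{O} on $\R^d$. The Riesz potential $D^{-\alpha}$ maps $\LL^2$ to $\LL^{p,2}$ if $2\le p<\infty$ and $\alpha=d(\frac12-\frac1p)$. The pointwise product maps $\LL^{p_1,\infty}\times\LL^{p_2,2}$ to $\LL^{p_3,2}$ if $p_2<\infty$ and $\frac1{p_3}=\frac1{p_1}+\frac1{p_2}<1$.

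\begin{lem}\label{lem:lorentz}
We have $\YY\subset\EE$ and $\EE'\subset\ZZ$, with constants independent of $\ka$.
\end{lem}

\begin{proof}
Let $\alpha_1=d(\frac12-\frac1p)$, $\alpha_2=d(\frac12-\frac1q)$ and $W=|\xi|^{2\beta}+|\varphi|^{2\gamma}$. Relation \eqref{eq:crit} says that $\frac{\alpha_1}{2\gamma}+\frac{\alpha_2}{2\beta}=\frac1r$, so $|\varphi|^{\alpha_1}|\xi|^{\alpha_2}\le W^{1/r}$. Riesz potentials are positive operators, so O'Neil's bound also holds for $\LL^2_v$-valued functions of $x$. Applying it in $v$ and then in $x$, we get for functions $h(x,v)$
\begin{equation}\label{eq:sob}
\|h\|_{\LL^{p,2}_x\LL^{q,2}_v}\lesssim\|D_x^{\alpha_1}D_v^{\alpha_2}h\|_2\le\|W^{1/r}\hat h\|_2 .
\end{equation}
By H\"older's inequality, the last norm is at most $\|W^{1/2}\hat h\|_2^{2/r}\|h\|_2^{1-2/r}$. Taking $h=f(t)$ and integrating the $r$-th power gives $\YY\subset\EE$.

Let $S\in\EE'$. By the inequality dual to \eqref{eq:sob}, the function $n(t)=\|W^{-1/r}\hat S(t)\|_2$ satisfies $\|n\|_{r'}\lesssim\|S\|_{\EE'}$. Normalize $\|n\|_{r'}=1$. Write $S=S_0+S_1$, where $\hat S_0$ is the part of $\hat S$ on $\{W\le n(t)^{r'}\}$. Then
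\[
\|S_0(t)\|_\HH\le n(t)^{r'/r+1}=n(t)^{r'},\qquad \|W^{-1/2}\hat S_1(t)\|_2^2\le n(t)^{r'(2/r-1)+2}=n(t)^{r'} .
\]
So $S_0\in\LL^1(\R;\HH)$. Splitting $\hat S_1$ according to which term of $W$ is larger shows that $S_1\in\FF'+\GG'$. All three pieces have norm at most $\sqrt2$.
\end{proof}

\begin{cor}[Critical potentials and drifts]
Let $\cA$ satisfy $\mathbf{(H)}$. There is $\eps>0$, depending only on $\lambda_a$, $\Lambda^a$, $d$, $\beta$ and the exponents, such that $\cT+\cA+\cP$ has a unique fundamental solution in each of the following cases.
\begin{enumerate}
\item $\cP f=\mathbf cf$, and $\|\mathbf c\|_\VV\le\eps$.
\item $\beta=1$, $\cP f=-\div_v(\mathbf af)+\mathbf b\cdot\nabla_vf+\mathbf cf$, and $|\mathbf a|^2$, $|\mathbf b|^2$, $\mathbf c$ have norm at most $\eps$ in $\VV$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\ka>0$ as in Theorem~\ref{thm:wp}. If $|k|^2\in\VV$, multiplication by $k$ maps $\EE$ to $\LL^2$ and $\LL^2$ to $\EE'$, with norms controlled by $\||k|^2\|_\VV^{1/2}$. Apply this to $\mathbf a$, to $\mathbf b$, and twice to $|\mathbf c|^{1/2}$. By Lemma~\ref{lem:lorentz}, the pair $(\FF\cap\EE,\cP)$ is admissible and $\|\cP\|_{\YY\to\ZZ}\lesssim\eps+\eps^{1/2}$. Theorems~\ref{thm:wp} and \ref{thm:stab} conclude.
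\end{proof}

Since $\eps$ does not depend on $c_a$ and $c^a$, bounded lower order terms of any size can be included in $\cA$. After truncation, the corollary therefore applies to $\mathbf c\in\LL^{(1+1/\beta)d+1}_{t,x,v}$ of any size, and likewise to $|\mathbf a|^2,|\mathbf b|^2\in\LL^{2d+1}_{t,x,v}$ when $\beta=1$. It also applies to small multiples of $|x|^{-2\gamma}$.

For $\beta<d/2$, let $C_{d,\beta}$ be the best constant in the inequality $\||v|^{-\beta}h\|_2\le C_{d,\beta}\|D_v^\beta h\|_2$, see \cite{He}. Then $(-\Delta_v)^\beta+c|v|^{-2\beta}$ satisfies $\mathbf{(H)}$ whenever $c$ is bounded and $\operatorname{ess\,inf}\Re c>-C_{d,\beta}^{-2}$, so it may serve as the operator $\cA$.

\end{document}
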